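# The equivariant homology of the symplectic affine Grassmannian by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Iwao and Shimozono identified three rings, compatibly with the affine nil-Hecke algebra: the torus-equivariant homology of the affine Grassmannian of $\mathrm{Sp}_{2n}$, the span of the dual affine Schur $P$-functions, and the coordinate ring of a centralizer family in $\mathrm{SO}_{2n+1}$. We give a short proof based on one polynomial $g$, which interpolates $2n+1$ fixed-point classes. Its coefficients generate the homology ring, its divided differences give the special Schubert classes, and its value at a bidiagonal matrix is the universal element of the centralizer. Beyond textbook facts on Schubert varieties and localization, the proof uses only linear algebra.

## 1. Introduction

### 1.1. The three rings

Let $\Bbbk$ be $\mathbb C$ or $\mathbb Z$. Put $S=\Bbbk[a_1,\dots,a_n]$ and let $F$ be its fraction field. The Weyl group $W$ of $\mathrm{Sp}_{2n}$ acts by signed permutations of the $a_i$. Put
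$$\alpha_i=a_i-a_{i+1}\ \ (1\le i<n),\qquad \alpha_n=2a_n,\qquad \theta=2a_1,\qquad \alpha_0=-\theta .$$
In $W_{\rm af}=\mathbb Z^n\rtimes W$, write $t^\nu=t_1^{\nu_1}\cdots t_n^{\nu_n}$ for translation by $\nu$. The simple reflections are $s_1,\dots,s_n$ and $s_0=t_1s_\theta$. Let $W^0$ be the set of minimal representatives of $W_{\rm af}/W$.

The group $W_{\rm af}$ acts on $F$ through $W$. The nil-Hecke algebra $\mathbb A$ is the subring of the twisted group ring $F\rtimes W_{\rm af}$ generated by $S$ and the elements
$$A_i=\alpha_i^{-1}(1-s_i)\qquad(0\le i\le n).$$
A product $A_{i_1}\cdots A_{i_l}$ is zero unless the word is reduced. In that case it depends only on $w=s_{i_1}\cdots s_{i_l}$ and is written $A_w$. The $A_w$ span $\mathbb A$ as a left $S$-module [KK].

**Homology.** Let $H=H^T_*(\mathrm{Gr};\Bbbk)$, where $\mathrm{Gr}$ is the affine Grassmannian of $\mathrm{Sp}_{2n}(\mathbb C)$ and $T$ is a maximal torus. It is an $S$-algebra under the Pontryagin product, with Schubert basis $\sigma_w$ ($w\in W^0$).

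The $T$-fixed points are indexed by $W_{\rm af}/W=\mathbb Z^n$, and we also write $t^\nu$ for their classes. These classes form a basis of $F\otimes_SH$, which $W_{\rm af}$ permutes. Hence $\mathbb A$ acts on $F\otimes_SH$. This is the star action of [IIS, §3].

Put $\bar k=\min(k,2n-k)$. The *special* elements of $W^0$ are given by the reduced words
$$\rho_1=s_0,\qquad \rho_{k+1}=s_{\bar k}\,\rho_k\quad(1\le k<2n).$$

**Symmetric functions.** Let $\hat\Lambda_F$ be the ring of symmetric functions in $y_1,y_2,\dots$ over $F$, completed by degree. With $p_k$ the power sums, put
$$\Omega(x)=\prod_j\frac{1+xy_j}{1-xy_j}=\sum_{k\ge0}Q_k(y)x^k=\exp\Big(2\sum_{k\text{ odd}}\frac{p_kx^k}{k}\Big).$$
Let $W$ act on coefficients, and let $t_i$ act as multiplication by $\Omega(a_i)$. Since $\Omega(-x)=\Omega(x)^{-1}$, this defines an action of $F\rtimes W_{\rm af}$. The *dual affine Schur $P$-functions* are $\hat P^{(n)}_w=A_w(1)$ for $w\in W^0$. Their $S$-span is denoted $\hat\Gamma_{(n)}$.

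**The centralizer family.** Here $\Bbbk=\mathbb C$. Put $(b_1,\dots,b_{2n+1})=(a_1,\dots,a_n,0,-a_n,\dots,-a_1)$ and define matrices of size $2n+1$ by
$$L=\sum_i b_iE_{ii}-\sum_iE_{i,i+1},\qquad J=\sum_i(-1)^{i+1}E_{i,2n+2-i}.$$
Let $\mathcal Z$ be the $S$-scheme of upper triangular matrices $Z=(z_{ij})$ satisfying
$$ZL=LZ,\qquad {}^tZJZ=J,\qquad \det Z=1.$$
For $1\le i\le n$ put $N_i=E_{i+1,i}+E_{2n+2-i,\,2n+1-i}$ and $U_i=\exp(-\alpha_iN_i)$. As in [IIS, §6], the action on $\mathbb C[\mathcal Z]$ is prescribed by
$$s_i(Z)=U_iZU_i^{-1},\qquad t_i\cdot r=z_{ii}\,r\qquad(1\le i\le n),\tag{1}$$
where $s_i$ is to be a ring automorphism extending its action on $S$.

### 1.2. The theorem

**Theorem.**

**(a)** *$H$ is stable under $\mathbb A$, and $\hat\Gamma_{(n)}$ is an $\mathbb A$-stable subring of $\hat\Lambda_F$. There is an isomorphism of $S$-algebras and $\mathbb A$-modules $\gamma:H\to\hat\Gamma_{(n)}$ with*
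$$\gamma(\sigma_w)=\hat P_w^{(n)},\qquad \gamma(t_i^{\pm1})=\Omega(\pm a_i).$$

**(b)** *The classes $\sigma_{\rho_1},\dots,\sigma_{\rho_{2n}}$ generate $H$ as an $S$-algebra.*

**(c)** *Let $\Bbbk=\mathbb C$. The ring $\mathbb C[\mathcal Z]$ is a domain and is free over $S$, and (1) defines an $\mathbb A$-module structure on it. There are isomorphisms of $S$-algebras and $\mathbb A$-modules*
$$\phi:\mathbb C[\mathcal Z]\to H,\qquad \beta=\gamma\phi:\mathbb C[\mathcal Z]\to\hat\Gamma_{(n)}$$
*with $\phi(z_{ii}^{\pm1})=t_i^{\pm1}$ and $\beta(z_{ii}^{\pm1})=\Omega(\pm a_i)$ for $i\le n$. For all $i\le j$,*
$$\beta(z_{ij})=(-1)^{j-i}\sum_{k\ge0}h_k(b_i,\dots,b_j)\,Q_{j-i+k}(y),\tag{2}$$
*where $h_k$ is the complete symmetric polynomial.*

Over $\mathbb C$, parts (a) and (c) are the two main results of Ikeda, Iwao and Shimozono [IIS, Theorems 1.1 and 1.3], including their flatness theorem and their formula for $\beta$. Part (b) is their Theorem 1.4. The proof occupies §§2–5. Section 6, which is not needed for it, gives a short proof of their Theorem 1.2 on the stable limit.

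### 1.3. Previous proofs and what is new

The non-equivariant forms of (a) and (b) are due to Lam, Schilling and Shimozono [LSS]. Brahma, Ikeda and Shimozono [BIS] prove orthogonal analogues of (a) using the Peterson subalgebra.

The isomorphism between homology and functions on the centralizer holds in all types and is due to Ginzburg [Gi] and Peterson [Pe]. The proofs in [Gi] and [YZ] use geometric Satake. The proof in [Pe] uses the geometry of the Peterson variety, and the one in [BFM] uses flatness and reduction to rank one. Gannon and Ginzburg [GG] describe the centralizer by Demazure operators, starting from a theorem of Knop.

What is new here is the proof. It compares with [IIS] as follows.

| Step | In [IIS] | Here |
|---|---|---|
| Schubert classes | Peterson's theorems on the centralizer of $S$ in $\mathbb A$ and its basis | One localization formula |
| Injectivity of $\gamma$ | Jacobian criterion | Distinct eigenvalues |
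| Generators | Deduced from (c) using free fermions | Newton interpolation |
| Flatness | Elimination of matrix equations, Gröbner bases of fibres, Cohen–Macaulay flatness criterion | A count of monomials |
| Action on $\mathbb C[\mathcal Z]$ | A theorem of Kostant, divisibility lemmas, flatness | One matrix identity |

The argument also gives a presentation of $H$ over $\mathbb Z$, with $2n$ $W$-invariant generators, $n$ quadratic relations and an explicit monomial basis (Lemma 3).

Several ideas come from elsewhere. Lemma 1 is the standard computation of equivariant multiplicities (see [Ar, Ku]), and it underlies Peterson's model [Pe, La]. The description of regular centralizers of classical groups by polynomials modulo the characteristic polynomial is well known; see [Ng], and [De] for its relation to homology in type A. Reaching all Schubert classes through $\mathbb A$-stability is taken from [IIS]. So is the shape of the monomials in Lemma 3, which appear there for the fibres of $\mathcal Z$ in other coordinates.

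### 1.4. Geometric facts used

We use the following textbook facts [Ku, PS, AF].

1. $H$ is free over $S$ on the classes $\sigma_w=[X_w]$ of the Schubert varieties. Its product comes from identifying $\mathrm{Gr}$ with the group of based polynomial loops in the compact symplectic group. The fixed points form the subgroup $\mathbb Z^n$ of cocharacters.

2. Let $\mathcal I$ be the Iwahori subgroup and $\mathcal P_i$ the minimal parahoric subgroups. For a reduced word $w=s_{i_1}\cdots s_{i_l}\in W^0$, the Bott–Samelson variety $\mathcal P_{i_1}\times^{\mathcal I}\cdots\times^{\mathcal I}\mathcal P_{i_l}/\mathcal I$ is an iterated $\mathbb P^1$-bundle. Multiplication maps it birationally onto $X_w$.

3. Let $X$ be a projective $T$-variety with finitely many fixed points. Their classes form a basis of $F\otimes_SH_*^T(X)$. If $X$ is smooth, then $[X]=\sum_{q\in X^T}[q]/e(T_qX)$.

We identify $S$ with $H_T^*(\mathrm{pt})$ so that a line of weight $-\alpha$ has Euler class $\alpha$. This is the sign convention in which $\sigma_{s_0}=\alpha_0^{-1}(1-t_1)$, as in [IIS].

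## 2. Fixed points: proof of (a)

By facts 1 and 3, $H$ is an $S$-subalgebra of the Laurent polynomial ring
$$K=F\otimes_SH=F[t_1^{\pm1},\dots,t_n^{\pm1}].$$
Translations act on $K$ by multiplication. The group $W$ acts by ring automorphisms, permuting the $2n$ pairs $(\pm a_i,t_i^{\pm1})$.

**Lemma 1.** *In $K$ we have $\sigma_w=A_w(1)$ for $w\in W^0$. Moreover $H=\mathbb A\cdot1$.*

*Proof.* Take a reduced word $w=s_{i_1}\cdots s_{i_l}$. The fixed points of its Bott–Samelson variety are indexed by $e\in\{0,1\}^l$. Put $v_k=s_{i_1}^{e_1}\cdots s_{i_k}^{e_k}$. At the point $e$, the $k$-th $\mathbb P^1$-fibre has the nonzero tangent weight $-v_k(\alpha_{i_k})$. The image of $e$ in $\mathrm{Gr}$ has class $v_l(1)$. Facts 2 and 3 give
$$\sigma_w=\sum_{e}\frac{v_l(1)}{v_1(\alpha_{i_1})\cdots v_l(\alpha_{i_l})}.$$
Since $A_i=(1+s_i)\alpha_i^{-1}$, this sum is the expansion of $A_{i_1}\cdots A_{i_l}(1)$.

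If $w\notin W^0$, then $w$ has a reduced word ending in some $s_i$ with $i\geq1$, so $A_w(1)=0$. Hence $\mathbb A\cdot 1$ is the span of the Schubert classes. ∎

Define an $F$-algebra map
$$\gamma:K\to\hat\Lambda_F,\qquad t_i\mapsto\Omega(a_i).$$
It commutes with translations by definition, and with $W$ because $\Omega(-x)=\Omega(x)^{-1}$. So it commutes with $\mathbb A$, and Lemma 1 gives $\gamma(\sigma_w)=\hat P_w^{(n)}$. Thus $\gamma(H)=\hat\Gamma_{(n)}$.

The series $\gamma(t^\nu)$ is an eigenvector of the $F$-linear operator $\partial/\partial p_1$, with eigenvalue $2\sum_i\nu_ia_i$. These eigenvalues are distinct, so the $\gamma(t^\nu)$ are linearly independent over $F$. Hence $\gamma$ is injective. This proves (a).

## 3. Interpolation: proof of (b)

By Lagrange interpolation there is a unique $g\in K[x]$ of degree at most $2n$ with
$$g(0)=1,\qquad g(\pm a_i)=t_i^{\pm1}\quad(1\le i\le n).\tag{3}$$
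Write
$$g(x)=1+2xf(x),\qquad f(x)=c_1+c_2x+\dots+c_{2n}x^{2n-1}.$$
The group $W$ permutes the conditions (3). By uniqueness, **the coefficients $c_k$ are $W$-invariant**.

Put $(d_1,\dots,d_{2n})=(a_1,\dots,a_n,-a_n,\dots,-a_1)$. Recall that divided differences are symmetric in their nodes and satisfy
$$f[d_1]=f(d_1),\qquad f[d_1,\dots,d_{k+1}]=\frac{f[d_1,\dots,d_{k}]-f[d_1,\dots,d_{k-1},d_{k+1}]}{d_k-d_{k+1}}.$$

**Lemma 2.** *We have $H=S[c_1,\dots,c_{2n}]$, and*
$$f(x)=\sum_{k=1}^{2n}\sigma_{\rho_k}\,(x-d_1)\cdots(x-d_{k-1}).\tag{4}$$

*Proof.* First, $\sigma_{\rho_1}=A_0(1)=(t_1-1)/(2a_1)=f(d_1)$.

Let $1\le k<2n$. Then $\alpha_{\bar k}=d_k-d_{k+1}$. The reflection $s_{\bar k}$ exchanges $d_k$ and $d_{k+1}$, permutes $d_1,\dots,d_{k-1}$, and fixes the coefficients of $f$. Therefore
$$A_{\bar k}\,f[d_1,\dots,d_k]=f[d_1,\dots,d_{k+1}].$$
By induction $\sigma_{\rho_k}=f[d_1,\dots,d_k]$, so (4) is Newton's interpolation formula. It shows that each $c_k$ is an $S$-linear combination of special classes. In particular $H'=S[c_1,\dots,c_{2n}]$ is contained in $H$.

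Since $H=\mathbb A\cdot1$, the reverse inclusion follows if every $A_i$ preserves $H'$. Let $\alpha$ be a root of $\mathrm{Sp}_{2n}$. The operators $s_\alpha$ and $\alpha^{-1}(1-s_\alpha)$ preserve $S$ and commute with multiplication by the invariants $c_k$. So they preserve $H'$. This covers $A_1,\dots,A_n$. Finally, $s_0=t_1s_\theta$ and $t_1=1+\theta f(a_1)$, so
$$A_0=f(a_1)\,s_\theta-\theta^{-1}(1-s_\theta)$$
as operators on $K$. Hence $A_0$ preserves $H'$ too. ∎

Part (b) follows at once.

## 4. The relations

Put $\chi(x)=x\prod_{i=1}^n(x^2-a_i^2)$. By (3), the polynomial $g(x)g(-x)-1$ vanishes at the $2n+1$ roots of $\chi$. Hence
$$g(x)g(-x)\equiv1\pmod{\chi}.\tag{5}$$
We show that this accounts for all relations among the $c_k$.

Let $C_1,\dots,C_{2n}$ be indeterminates, and set $C_j=0$ for all other $j$. Put $G(x)=1+2\sum_kC_kx^k$. Then
$$\frac{G(x)G(-x)-1}{4}=\sum_{k=1}^{2n}r_kx^{2k},\qquad r_k=C_{2k}+\sum_{i+j=2k}(-1)^iC_iC_j .$$
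For $l>n$, division by the even polynomial $x\chi(x)$ reduces $x^{2l}$ to an $S$-linear combination of $x^2,x^4,\dots,x^{2n}$. So the remainder of $\sum r_kx^{2k}$ modulo $\chi$ has the form
$$\sum_{k=1}^nR_kx^{2k},\qquad R_k\in r_k+\sum_{l>n}S\,r_l.\tag{6}$$
Put $B=S[C_1,\dots,C_{2n}]/(R_1,\dots,R_n)$. Call a monomial in the $C_j$ *standard* if each of $C_1,\dots,C_n$ has exponent at most $1$. "Degree" means total degree in the $C_j$.

**Lemma 3.** *The assignment $C_k\mapsto c_k$ defines an isomorphism $B\to H$. The standard monomials form an $S$-basis of $B$.*

*Proof.* The map is well defined by (5) and surjective by Lemma 2. It suffices to show that the standard monomials span $B$ and have linearly independent images.

*Spanning.* By (6), the relation $R_k=0$ expresses $C_k^2$ as an $S$-linear combination of monomials of degree at most $2$, each containing some $C_j$ with $j>k$. Give $C_j$ the weight $3^j$, and add weights over the factors of a monomial. Substituting for $C_k^2$ then raises the weight strictly and does not raise the degree. There are finitely many monomials of bounded degree, so repeated substitution terminates. Thus in $B$ every monomial of degree at most $m$ is an $S$-linear combination of standard monomials of degree at most $m$.

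*Independence.* Let $M$ be the number of standard monomials of degree at most $m$. Match factors by
$$C_{n+i}^{\,e}\longleftrightarrow t_i^{\,e},\qquad C_iC_{n+i}^{\,e}\longleftrightarrow t_i^{-e-1}\qquad(1\le i\le n,\ e\ge0).$$
This bijection shows that $M$ is also the number of $t^\nu$ with $\sum_i|\nu_i|\le m$.

Each $t_i^{\pm1}=g(\pm a_i)$ is a polynomial of degree one in the $c_k$. By the spanning step, these $M$ linearly independent elements $t^\nu$ lie in the $F$-span of the images of the $M$ standard monomials. So those images are linearly independent over $F$. This holds for every $m$. ∎

For example, when $n=1$ we obtain $H\cong S[C_1,C_2]/(C_2-C_1^2+a_1^2C_2^2)$.

## 5. The centralizer: proof of (c)

Now let $\Bbbk=\mathbb C$. Note that $\chi$ is the characteristic polynomial of $L$.

**Lemma 4.** *The assignment $Z\mapsto G(L)$ defines an isomorphism $\mathbb C[\mathcal Z]\to B$.*

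*Proof.* We compare points with values in an arbitrary commutative $S$-algebra $S'$. Let $v$ be the last standard basis vector of $(S')^{2n+1}$. The superdiagonal entries of $L$ are $-1$, so $v,Lv,\dots,L^{2n}v$ is a basis. Thus $(S')^{2n+1}\cong S'[x]/(\chi)$, with $L$ acting as $x$. It follows that each matrix commuting with $L$ equals $q(L)$ for a unique $q\in S'[x]$ of degree at most $2n$. Such a matrix is upper triangular, with diagonal entries $q(b_i)$.

Since ${}^tLJ=-JL$, we have
$${}^tq(L)\,J\,q(L)=J\,q(-L)\,q(L).$$
So $q(L)$ preserves $J$ if and only if $q(x)q(-x)\equiv1\pmod\chi$. In that case
$$\det q(L)=q(0)\prod_iq(a_i)q(-a_i)=q(0).$$
The $S'$-points of $\mathcal Z$ are therefore the polynomials $q$ of degree at most $2n$ with $q(0)=1$ and $q(x)q(-x)\equiv1\pmod\chi$. These are exactly the $S'$-points of $\operatorname{Spec}B$. ∎

**The map $\phi$.** Lemmas 3 and 4 give an isomorphism of $S$-algebras
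$$\phi:\mathbb C[\mathcal Z]\to H,\qquad \phi(Z)=g(L).$$
In particular $\mathbb C[\mathcal Z]$ is free over $S$. It is also a domain, so it makes no difference whether $\mathcal Z$ is regarded as a scheme or as a variety. For $i\le n$ we have $\phi(z_{ii})=g(a_i)=t_i$.

**The action.** Transport the $\mathbb A$-action from $H$ to $\mathbb C[\mathcal Z]$ by $\phi$. We check that it is given by (1). This suffices, because on a torsion-free $S$-module the action of $W_{\rm af}$ determines that of $\mathbb A$.

The translation $t_i$ acts as multiplication by $\phi^{-1}(t_i)=z_{ii}$, as required. For $1\le i\le n$ we have $s_i(L)=L-\alpha_iD_i$, where
$$D_i=E_{ii}-E_{i+1,i+1}+E_{2n+1-i,\,2n+1-i}-E_{2n+2-i,\,2n+2-i}.$$
Put $\kappa=1$ if $i<n$ and $\kappa=\frac12$ if $i=n$. Direct multiplication gives $[N_i,L]=D_i+\kappa\alpha_iN_i$ and $[N_i,D_i]=2\kappa N_i$. Hence
$$U_iLU_i^{-1}=e^{-\alpha_i\operatorname{ad}N_i}L=L-\alpha_i(D_i+\kappa\alpha_iN_i)+\kappa\alpha_i^2N_i=s_i(L).$$
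Since the coefficients of $g$ are $W$-invariant,
$$s_i\big(g(L)\big)=g\big(s_i(L)\big)=U_i\,g(L)\,U_i^{-1}.$$
This is (1).

**The map $\beta$.** By (a), $\beta=\gamma\phi$ is an isomorphism of $S$-algebras and $\mathbb A$-modules. Apply $\gamma$ to the coefficients of $g$. By (3), the result agrees with $\Omega(x)$ at every root of $\chi$. So the two are congruent modulo $\chi$ in each $y$-degree. As $\chi(L)=0$, we get
$$\beta(Z)=\Omega(L)=\sum_{m\ge0}Q_m(y)L^m .$$
Since $L$ is bidiagonal, $(L^m)_{ij}=(-1)^{j-i}h_{m-(j-i)}(b_i,\dots,b_j)$ for $i\le j$, where $h_k=0$ for $k<0$. This gives (2) and completes the proof of the Theorem. ∎

## 6. Complement: the stable limit

Take $\Bbbk=\mathbb C$, and let $u=(u_1,u_2,\dots)$ be parameters. For a strict partition $\lambda$, let $Q_\lambda(x|u)$ be Ivanov's factorial $Q$-function, indexed so that $Q_{(k)}(x_1|u)=2x_1(x_1-u_1)\cdots(x_1-u_{k-1})$. The dual factorial $P$-functions $\hat P_\lambda=\hat P_\lambda(y|u)$ of Nakagawa and Naruse [NN] are defined by
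$$\prod_i\Omega(x_i)=\sum_\lambda Q_\lambda(x|u)\,\hat P_\lambda(y|u).\tag{7}$$

We use two published results.

First, by [LSS, Lemma 5.3] there is a bijection $w\mapsto\lambda_w$ from $W^0$ to the partitions with parts at most $2n$ and no repeated part $\le n$. If $\lambda_w=(\lambda_1,\dots,\lambda_r)$, then $w=\rho_{\lambda_r}\cdots\rho_{\lambda_1}$ and $\ell(w)=|\lambda_w|$.

The second result needs some notation. For $j\ge1$, let $\tau_j$ exchange $u_j$ and $u_{j+1}$, and put $\xi_j=u_j-u_{j+1}$. Put $\xi_0=-2u_1$. On functions of $x$, let $\tau_0$ negate $u_1$ and then adjoin the variable $-u_1$ to $x$. For strict partitions, write $\lambda\xrightarrow{j}\mu$ if $\mu$ arises by changing a part $j$ of $\lambda$ to $j+1$. For $j=0$ this means appending a part $1$. The left divided difference equations of Ikeda, Mihalcea and Naruse [IMN] state that
$$\tau_jQ_\mu=\begin{cases}Q_\mu+\xi_jQ_\lambda&\text{if }\lambda\xrightarrow{j}\mu,\\ Q_\mu&\text{if there is no such }\lambda.\end{cases}\tag{8}$$

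**Proposition** ([IIS, Theorem 1.2]). *If $w\in W^0$ and $\ell(w)\le2n$, then $\lambda_w$ is strict, $\hat P_{\lambda_w}$ involves only the parameters $u_1,\dots,u_{2n}$, and*
$$\hat P_w^{(n)}=\hat P_{\lambda_w}(y\,|\,d_1,\dots,d_{2n}).$$

*Proof.* We first dualize (8), as in [IIS]. On functions of $y$, let $\tau_0$ negate $u_1$ and then multiply by $\Omega(u_1)$. Applying $\tau_j$ to both factors of each term in (7) leaves the sum unchanged; for $j=0$ this is because $\Omega(u_1)\Omega(-u_1)=1$.

Compare coefficients of $Q_\lambda$, using (8). If no arrow labelled $j$ leaves $\lambda$, then $\tau_j$ fixes $\hat P_\lambda$. If $\lambda\xrightarrow{j}\mu$, then no such arrow leaves $\mu$, so
$$(1-\tau_j)\hat P_\lambda=\xi_j\,\tau_j\hat P_\mu=\xi_j\hat P_\mu.\tag{9}$$
In particular $\tau_j$ fixes $\hat P_\lambda$ whenever $j\ge1$ is not a part of $\lambda$. So the coefficients of $\hat P_\lambda$ are polynomials symmetric in the infinitely many $u_j$ with $j>\lambda_1$. They therefore do not involve these variables.

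Let $\pi$ be the substitution $u_j\mapsto d_j$ for $j\le2n$. Suppose $\lambda\xrightarrow{j}\mu$ and $|\lambda|<2n$. We claim that $s_{\bar j}\,\pi\hat P_\lambda=\pi\tau_j\hat P_\lambda$. There are three cases.

- If $j=n$, then $s_n$ exchanges $d_n$ and $d_{n+1}$ and fixes the other $d_k$.
- If $j=0$, then $s_\theta$ negates only $d_1$ and $d_{2n}$, and $\hat P_\lambda$ does not involve $u_{2n}$.
- Otherwise $s_{\bar j}\,\pi=\pi\tau_j\tau_{2n-j}$. Since $j$ is a part of $\lambda$ and $|\lambda|<2n$, the number $2n-j$ is not a part. So $\tau_{2n-j}$ fixes $\hat P_\lambda$.

As $\pi(\xi_j)=\alpha_{\bar j}$, the claim and (9) give $A_{\bar j}\,\pi\hat P_\lambda=\pi\hat P_\mu$.

Finally, $|\lambda_w|\le2n$ rules out a repeated part larger than $n$, so $\lambda_w=(\lambda_1,\dots,\lambda_r)$ is strict. Build it one box at a time, row by row, starting from $\hat P_\varnothing=1$. This gives
$$\pi\hat P_{\lambda_w}=A_{\rho_{\lambda_r}}\cdots A_{\rho_{\lambda_1}}(1)=A_w(1)=\hat P^{(n)}_w.\qquad∎$$

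## References

- **[AF]** D. Anderson and W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press, 2023.
- **[Ar]** A. Arabia, Cohomologie $T$-équivariante de la variété de drapeaux d'un groupe de Kac–Moody, *Bull. Soc. Math. France* 117 (1989), 129–165.
- **[BFM]** R. Bezrukavnikov, M. Finkelberg and I. Mirković, Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices, *Compos. Math.* 141 (2005), 746–768; corrected version, arXiv:math/0306413.
- **[BIS]** K. Brahma, T. Ikeda and M. Shimozono, Equivariant $K$-homology of affine Grassmannians of orthogonal groups, arXiv:2611.34174.
- **[De]** S. Devalapurkar, Chromatic aberrations of geometric Satake over the regular locus, arXiv:2303.09432.
- **[GG]** T. Gannon and V. Ginzburg, The coordinate ring of the universal centralizer via Demazure operators, arXiv:2604.25842.
- **[Gi]** V. Ginzburg, Perverse sheaves on a loop group and Langlands' duality, arXiv:alg-geom/9511007.
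- **[IIS]** T. Ikeda, S. Iwao and M. Shimozono, Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions, arXiv:2511.20966.
- **[IMN]** T. Ikeda, L. Mihalcea and H. Naruse, Double Schubert polynomials for the classical groups, *Adv. Math.* 226 (2011), 840–886.
- **[KK]** B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$, *Adv. Math.* 62 (1986), 187–237.
- **[Ku]** S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
- **[La]** T. Lam, Schubert polynomials for the affine Grassmannian, *J. Amer. Math. Soc.* 21 (2008), 259–281.
- **[LSS]** T. Lam, A. Schilling and M. Shimozono, Schubert polynomials for the affine Grassmannian of the symplectic group, *Math. Z.* 264 (2010), 765–811.
- **[Ng]** B. C. Ngô, Fibration de Hitchin et endoscopie, *Invent. Math.* 164 (2006), 399–453.
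- **[NN]** M. Nakagawa and H. Naruse, Generalized (co)homology of the loop spaces of classical groups and the universal factorial Schur $P$- and $Q$-functions, *Adv. Stud. Pure Math.* 71 (2016), 337–417.
- **[Pe]** D. Peterson, *Quantum cohomology of $G/P$*, lecture notes, MIT, 1997.
- **[PS]** A. Pressley and G. Segal, *Loop Groups*, Oxford University Press, 1986.
- **[YZ]** Z. Yun and X. Zhu, Integral homology of loop groups via Langlands dual groups, *Represent. Theory* 15 (2011), 347–369.
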